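# Noisy quantiles: a short proof of the Jost–Kell–Rodrigues representation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jost, Kell and Rodrigues proved that a weakly continuous Markov kernel on a closed manifold, with positive continuous densities and small strictly convex supports, is represented by random continuous maps. Their proof uses the regularity theory of optimal transport. We give a short proof that uses only one-dimensional quantiles and Bayes' formula. It needs neither densities nor strict convexity.

## 1. Introduction

A family $(\mu_x)_{x\in M}$ of probability measures on $N$ is *continuous* if $x\mapsto\mu_x$ is continuous for weak convergence. A *representation* of it is a measurable map $F:M\times\Omega\to N$, where $(\Omega,\mathbb P)$ is a probability space, such that $F(x,\cdot)$ has law $\mu_x$ for every $x$. The random maps are $f_\omega=F(\cdot,\omega)$.

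### Known results

Measurable representations exist in great generality (Kifer [7]). Blumenthal and Corson [1] obtained continuous random maps when every $\mu_x$ has full support in a connected, locally connected compact metric space. Quas [12] obtained smooth random maps for smooth positive densities on a closed manifold.

The main theorem of Jost, Kell and Rodrigues [5, Theorem C] treats supports that move with $x$. Its hypotheses are:

- $M$ and $N$ are closed Riemannian manifolds, and $f:M\to N$ is a $C^r$ diffeomorphism;
- $(\mu_x)$ is a continuous family;
- each $\mu_x$ has a bounded, positive, continuous density on a strictly convex support, which lies in a sufficiently small neighbourhood of $f(x)$.

The conclusion is a representation by random continuous maps. (The statement in [5] says "$C^r$-random continuous maps". Continuity is what [5] announces and proves for this theorem. Section 4 shows that differentiability can fail under these hypotheses, and that it holds if the density is jointly continuous.)

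The proof in [5] lifts the measures to the tangent bundle and then, by Nash's embedding theorem, to a trivial bundle. It takes optimal transport maps there, and controls them and their inverses with Loeper's regularity estimates [10]. I know of no other proof. The later work [6] replaces optimal transport by Moser's method. However, it assumes jointly $C^k$ densities with decay conditions, and $C^k$-parametrised supports, so it does not give Theorem C.

### What is new

We give an elementary proof of the following statement, which contains Theorem C.

**Theorem 1.** *For every closed Riemannian manifold $N$ there is $\delta>0$ with the following property. Let $M$ be a metric space, $f:M\to N$ a continuous map, and $(\mu_x)_{x\in M}$ a continuous family on $N$. Suppose that each $S_x=\operatorname{supp}\mu_x$ is convex and lies within distance $\delta$ of $f(x)$. Then $(\mu_x)$ has a jointly continuous representation $F:M\times\Omega\to N$.*

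Here $\Omega=(0,1)^{\mathbb N}$, with the product topology and the product Lebesgue measure $\mathbb P$. The paper [5] passes between two meanings of "convex", and we allow either:

1. any two points of $S_x$ are joined by a geodesic inside $S_x$;
2. $S_x$ is convex in normal coordinates at $f(x)$.

As in the proof in [5], the Riemannian structure of $N$ is taken to be smooth. For meaning 1, a $C^1$ metric is enough.

The whole proof is in Sections 2 and 3. It uses no optimal transport, no elliptic estimates, no lifting of measures to bundles and no isometric embedding.

### The idea and its sources

Embed $N$ in $\mathbb R^L$. Observe one coordinate of a $\mu_x$-distributed point with a small bounded error. The observation has a continuous density that is positive exactly on an interval, so its quantiles are continuous in $x$. Condition on the observation and repeat. We make the size of the error a concave function of the point. This compensates for the curvature of geodesics in $\mathbb R^L$, so conditioning preserves convexity.

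Sampling by successive quantiles is due to Rosenblatt [13] and Knothe [8]. Conditioning on successive noisy observations is the principle of stochastic localization [2, 3, 4]. The passage to a uniform limit follows the pattern of Michael's selection theorem [11].

## 2. A theorem in Euclidean space

Fix $L\ge1$ and $\kappa\ge0$. Call $A\subset\mathbb R^L$ **$\kappa$-convex** if any two distinct points of $A$ are joined inside $A$ by a $C^2$ curve $\gamma$ with $|\gamma'|=1$ and $|\gamma''|\le\kappa$. Such a set is connected.

Let $R>0$ satisfy $4\sqrt L\,\kappa R\le1$. An **$R$-family** on a metric space $X$ consists of a continuous family $(\mu_x)_{x\in X}$ of probability measures on $\mathbb R^L$, a continuous *centre* $c:X\to\mathbb R^L$, and $\kappa$-convex Borel sets $A_x$ such that
$$
\mu_x(A_x)=1,\qquad A_x\subset\operatorname{supp}\mu_x\cap\overline B(c(x),R). \tag{1}
$$
No regularity of $x\mapsto A_x$ is assumed.

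**Theorem 2.** *Every $R$-family has a continuous representation $F:X\times\Omega\to\mathbb R^L$ with $F(x,\omega)\in\operatorname{supp}\mu_x$ for all $x$ and $\omega$.*

**Lemma.** *Given an $R$-family on $X$ and $i\in\{1,\dots,L\}$, there are a continuous function $T:X\times(0,1)\to\mathbb R$ and an $R$-family $(\mu_{x,u},A_{x,u})$ on $X\times(0,1)$, with the same centre $c(x)$, such that*
$$
\int_0^1\mu_{x,u}\,du=\mu_x,\qquad
A_{x,u}\subset\Big\{y\in A_x:\ |y_i-T(x,u)|\le \frac R{2\sqrt L}\Big\}. \tag{2}
$$

*Proof.* Put $a=1/(4\sqrt L R)$. Then $a\ge\kappa$ and $\kappa R\le\frac14$. Define
$$
w(x,y)=a\max\{R^2,\ 2R^2-|y-c(x)|^2\},\qquad
K(x,t,y)=\frac{\big(w(x,y)-|t-y_i|\big)_+}{w(x,y)^2}.
$$
We have $aR^2\le w\le R/(2\sqrt L)$. Thus $K$ is bounded and continuous, and $\int K(x,t,y)\,dt=1$.

*The observation.* Consider the probability density in $t$
$$
p(x,t)=\int K(x,t,y)\,\mu_x(dy).
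$$
It is jointly continuous. Indeed, if $(x_n,t_n)\to(x,t)$, then the measures $\mu_{x_n}$ live in a common ball and converge weakly to $\mu_x$, while $K(x_n,t_n,\cdot)\to K(x,t,\cdot)$ uniformly on that ball. Also, $p$ is bounded and vanishes for $|t-c_i(x)|>2R$. Hence $G(x,t)=\int_{-\infty}^tp(x,s)\,ds$ is jointly continuous.

By (1), $p(x,t)>0$ if and only if $K(x,t,y)>0$ for some $y\in A_x$. So the open set
$$
I_x=\{t:p(x,t)>0\}=\{y_i+s\,w(x,y):\ y\in A_x,\ |s|<1\}
$$
is a continuous image of the connected set $A_x\times(-1,1)$. It is therefore an interval, and $G(x,\cdot)$ is an increasing bijection from $I_x$ to $(0,1)$.

Let $T(x,\cdot)$ be its inverse. Then $T$ is jointly continuous, because for each $t$ the sets
$$
\{T<t\}=\{(x,u):u<G(x,t)\},\qquad \{T>t\}=\{(x,u):u>G(x,t)\}
$$
are open.

*Conditioning.* Writing $T=T(x,u)$, put
$$
\mu_{x,u}(dy)=\frac{K(x,T,y)}{p(x,T)}\,\mu_x(dy),\qquad
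A_{x,u}=\{y\in A_x:\ |y_i-T|<w(x,y)\}.
$$
The denominator is positive and continuous. The argument used for $p$, applied to $\varphi(y)K(x,t,y)$ with $\varphi$ bounded and continuous, shows that $(\mu_{x,u})$ is a continuous family.

The set $A_{x,u}$ is the part of $A_x$ where the continuous function $K(x,T,\cdot)$ is positive. So it has full $\mu_{x,u}$-measure and lies in $\operatorname{supp}\mu_{x,u}$. The upper bound on $w$ gives the inclusion in (2). Since $T(x,\cdot)$ has density $p(x,\cdot)$,
$$
\int_0^1\mu_{x,u}(dy)\,du=\Big(\int K(x,t,y)\,dt\Big)\mu_x(dy)=\mu_x(dy).
$$

*Convexity.* Join two points of $A_{x,u}$ by a curve $\gamma$ in $A_x$ with $|\gamma'|=1$ and $|\gamma''|\le\kappa$. Since $|\gamma-c(x)|\le R$, the point $\gamma(s)$ belongs to $A_{x,u}$ exactly when both numbers
$$
h_\pm(s)=\pm(\gamma_i(s)-T)+a|\gamma(s)-c(x)|^2-2aR^2
$$
are negative. They are negative at the endpoints, and
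$$
h_\pm''=\pm\gamma_i''+2a\big(1+\langle\gamma-c(x),\gamma''\rangle\big)\ \ge\ -\kappa+2a(1-\kappa R)\ \ge\ 0 .
$$
So they are negative throughout, and $A_{x,u}$ is $\kappa$-convex. ∎

*Proof of Theorem 2.* Apply the lemma successively for $i=1,\dots,L$, obtaining functions $T_1,\dots,T_L$. The result is a family on $X\times(0,1)^L$ whose average over the new variables is $\mu_x$. By (2), its sets lie in $A_x$ and within distance $R/2$ of the point $c^1=(T_1,\dots,T_L)$. With $c^1$ as its centre, it is an $(R/2)$-family.

Repeat this. After $n$ rounds we have a $2^{-n}R$-family $(\mu^n_{x,\omega},A^n_{x,\omega})$ with centre $c^n(x,\omega)$, depending on the first $nL$ coordinates of $\omega\in\Omega$. It satisfies
$$
\mathbb E\,\mu^n_{x,\omega}=\mu_x,\qquad \emptyset\ne A^{n+1}_{x,\omega}\subset A^n_{x,\omega}\subset A_x .
$$
The nesting gives $|c^{n+1}-c^n|\le2^{1-n}R$. So $c^n$ converges uniformly on $X\times\Omega$ to a continuous map $F$, and $F(x,\omega)\in\overline{A_x}\subset\operatorname{supp}\mu_x$.

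For every bounded $1$-Lipschitz function $\varphi$,
$$
\Big|\int\varphi\,d\mu_x-\mathbb E\,\varphi(c^n(x,\omega))\Big|
\le\mathbb E\int|y-c^n(x,\omega)|\,\mu^n_{x,\omega}(dy)\le2^{-n}R .
$$
Letting $n\to\infty$ shows that $F(x,\cdot)$ has law $\mu_x$. ∎

## 3. Proof of Theorem 1

Take any smooth embedding $N\subset\mathbb R^L$, and fix $\delta_0>0$ below the injectivity radius of $N$. Consider the curves
$$
\gamma(s)=\exp_q(v+se),\qquad q\in N,\quad v,e\in T_qN,\quad \|v\|\le\delta_0,\quad\|e\|=1 .
$$
The vectors $\gamma'(0)\neq0$ and $\gamma''(0)$ in $\mathbb R^L$ depend continuously on $(q,v,e)$, which ranges over a compact set. So $|\gamma''(0)|/|\gamma'(0)|^2$ is bounded by a constant $\kappa$.

This constant bounds the Euclidean curvature of every geodesic (take $v=0$), and of every straight segment in a normal chart of radius $\delta_0$. (For geodesics of a $C^1$ metric, such a bound follows directly from the geodesic equation.)

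Choose $R>0$ with $4\sqrt L\,\kappa R\le1$. Choose $\delta\in(0,\delta_0]$ so that points of $N$ at Riemannian distance at most $\delta$ are at Euclidean distance at most $R$. Under either meaning of convexity, $S_x$ is then $\kappa$-convex and lies in $\overline B(f(x),R)$.

Apply Theorem 2 with $X=M$, $c=f$ and $A_x=S_x$. The resulting representation satisfies $F(x,\omega)\in S_x\subset N$. ∎

## 4. Complements

Nothing in this section is needed for Theorem 1.

### Full supports

The other continuous representation theorem of [5], Theorem B, concerns positive Hölder densities on all of $N$, with $N$ tacitly connected. It also follows from Theorem 2.

**Corollary 3.** *Let $N$ be closed and connected, and let $M$ be a metric space. Every continuous family $(\mu_x)_{x\in M}$ of absolutely continuous probability measures with support $N$ has a continuous representation.*

*Proof.* Fix $q\in N$, and let $\tau$ be the cut time on the unit sphere of $T_qN$. The map $\Phi(v)=\exp_q(\tau(v/\|v\|)v)$, with $\Phi(0)=q$, is continuous on the closed unit ball. It maps the open ball homeomorphically onto an open set of full volume [9, Theorems 10.33–10.34].

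By the continuous mapping theorem, the measures $(\Phi^{-1})_*\mu_x$ form a continuous family. Each has the closed ball as its support. Apply Theorem 2 with $\kappa=0$, $R=1$, $c=0$, and compose with $\Phi$. ∎

### The superscript $C^r$

Theorem C cannot be read as giving differentiable maps.

**Example.** Let $M=N=\mathbb R^n/\mathbb Z^n$ and $f=\mathrm{id}$. Let $B$ be an arbitrarily small closed ball about $0$, and let $\mu_0$ be uniform on $B$. For $x\neq0$, let $\mu_x$ be the translate by $x$ of the probability measure on $B$ with density
$$
\frac1{|B|}\Big(1+\frac12\sin\frac{z_1}{\sqrt{d(x,0)}}\Big).
$$
The family is continuous, at $x=0$ by the Riemann–Lebesgue lemma. All hypotheses of Theorem C hold, for every $r$.

Suppose that a representation had $f_\omega$ differentiable at $0$ almost surely. Put $x_j=(j^{-2},0,\dots,0)$. Let $Z_j$ and $Z$ be the first coordinates of $f_\omega(x_j)-x_j\in B$ and $f_\omega(0)\in B$. Then $j(Z_j-Z)\to0$ almost surely, so
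$$
\mathbb E\sin(jZ_j)-\mathbb E\sin(jZ)\to0 .
$$
But $\mathbb E\sin(jZ)=0$, while $\mathbb E\sin(jZ_j)=\frac1{2|B|}\int_B\sin^2(jz_1)\,dz\to\frac14$. This is a contradiction.

If the density is assumed *jointly* continuous, the differentiable conclusion does hold. In the next statement, $O_x$ plays the role of the interior of $S_x$.

**Proposition 4.** *Let $M$ be a closed $C^k$ manifold, $1\le k\le\infty$, and let $N$ be a closed Riemannian manifold with injectivity radius $\iota$. Let $O\subset M\times N$ be open. Suppose that each fibre $O_x$ has diameter less than $\iota$ and contains the minimising geodesic between any two of its points. Let $\rho:O\to(0,\infty)$ be continuous, with each $\rho(x,\cdot)$ the density of a probability measure $\mu_x$ on $O_x$. Then $(\mu_x)$ is represented by $C^k$ random maps.*

*Proof.* **Step 1: a $C^k$ section of $O$.** Choose finitely many points $y_j\in N$ and $C^k$ functions $\chi_j:M\to[0,1]$ such that $y_j\in O_x$ for $x\in\operatorname{supp}\chi_j$, and the interiors $W_j$ of the sets $\{\chi_j=1\}$ cover $M$. Start with any section, possibly discontinuous. At step $j$, move its value at $x$ the fraction $\chi_j(x)$ of the way along the geodesic to $y_j$. The result is a section that is $C^k$ on $W_1\cup\dots\cup W_j$. Call the final section $b$.

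**Step 2: reduction to $M\times\mathbb R^L$.** Embed $N$ in $\mathbb R^L$, and let $P_x$ be the orthogonal projection onto $T_{b(x)}N$. Put $E_x=\exp_{b(x)}\circ P_x$ and
$$
D=\{(x,v)\in M\times\mathbb R^L:\ \|P_xv\|<\iota,\ E_x(v)\in O_x\}.
$$
This set is open, and its fibres are star-shaped about $0$. Take the product of $(\exp_{b(x)}^{-1})_*\mu_x$ with the standard Gaussian on the normal space. It is carried by $D_x$, its density is positive and continuous on $D$, and $E_x$ maps it to $\mu_x$.

We now use the classical straightening of a star-shaped set. Choose a $C^k$ function $h\ge1+1/\operatorname{dist}(\cdot,D^c)$ on $D$, and put
$$
H_x(v)=\lambda(x,v)\,v,\qquad \lambda(x,v)=\int_0^1h(x,tv)\,dt .
$$
On the ray with unit direction $\theta$, this map is $s\mapsto\int_0^sh(x,t\theta)\,dt$, which increases to infinity within $D_x$. The Jacobian of $H_x$ is $h\lambda^{L-1}>0$. Hence $(x,v)\mapsto(x,H_x(v))$ is a $C^k$ diffeomorphism from $D$ onto $M\times\mathbb R^L$. It therefore suffices to represent probability densities $g(x,\cdot)$ with $g$ positive and continuous on $M\times\mathbb R^L$.

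**Step 3: a mixture of $C^k$ densities.** By Dini's theorem, some cube has $g(x,\cdot)$-mass at least $0.9$ for all $x$. Choose a smooth $\psi:\mathbb R^L\to[0,1]$ that equals $1$ on this cube and is positive exactly on a larger open cube. Choose a $C^k$ function $\tilde g$ with $0.9g\le\tilde g\le g$. Then
$$
\sigma_1=\frac{\psi\tilde g}{\int\psi\tilde g\,dz}\le\frac g{0.81}<2g .
$$
So $2g-\sigma_1$ is again a positive continuous family of probability densities. Iterating gives $g=\sum_{j\ge1}2^{-j}\sigma_j$ as measures, for every $x$.

Each $\sigma_j$ is $C^k$ and is positive exactly on the product of $M$ with an open cube. On that cube, the conditional distribution function of $z_i$ given $z_1,\dots,z_{i-1}$ is $C^k$ in $(x,z)$ and has positive derivative in $z_i$. By the implicit function theorem, the successive conditional quantiles [8, 13] give a $C^k$ representation of $\sigma_j$. Finally, choose $j$ independently with probability $2^{-j}$. ∎

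Proposition 4 gives no bound on derivatives that is uniform in $\omega$. Such bounds need further assumptions [6].

## References

1. R. M. Blumenthal, H. H. Corson, *On continuous collections of measures*, Ann. Inst. Fourier 20 (1970), no. 2, 193–199; and the sequel of the same title, Proc. Sixth Berkeley Symp. Math. Statist. Probab., vol. II (1972), 33–40.
2. Y. Chen, R. Eldan, *Localization schemes: a framework for proving mixing bounds for Markov chains*, arXiv:2203.04163.
3. R. Eldan, *Thin shell implies spectral gap up to polylog via a stochastic localization scheme*, Geom. Funct. Anal. 23 (2013), 532–569.
4. A. Montanari, *Sampling, diffusions, and stochastic localization*, arXiv:2305.10690.
5. J. Jost, M. Kell, C. S. Rodrigues, *Representation of Markov chains by random maps: existence and regularity conditions*, Calc. Var. Partial Differential Equations 54 (2015); arXiv:1207.5003.
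6. J. Jost, R. Matveev, J. W. Portegies, C. S. Rodrigues, *On the regular representation of measures*, arXiv:1610.02986.
7. Yu. Kifer, *Ergodic Theory of Random Transformations*, Birkhäuser, 1986.
8. H. Knothe, *Contributions to the theory of convex bodies*, Michigan Math. J. 4 (1957), 39–52.
9. J. M. Lee, *Introduction to Riemannian Manifolds*, 2nd ed., Springer, 2018.
10. G. Loeper, *On the regularity of solutions of optimal transportation problems*, Acta Math. 202 (2009), 241–283.
11. E. Michael, *Continuous selections I*, Ann. of Math. 63 (1956), 361–382.
12. A. N. Quas, *On representations of Markov chains by random smooth maps*, Bull. London Math. Soc. 23 (1991), 487–492.
13. M. Rosenblatt, *Remarks on a multivariate transformation*, Ann. Math. Statist. 23 (1952), 470–472.
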